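# A short proof of the flagged LLT theorem and of the LLT expansion of modified nonsymmetric Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Haiman, Morse, Pun and Seelinger defined flagged LLT polynomials by a Hecke algebra formula and proved that they count flagged tableaux over any signed alphabet. They deduced a positive expansion of their modified nonsymmetric Macdonald polynomials. We give short proofs of both results in full generality. The first comes from moving particles down a lattice, one vertex at a time, and assumes nothing about LLT polynomials. The second uses in addition only the Haglund–Haiman–Loehr formula.

## 1. Introduction

The central theorem of [1] is the tableau formula for flagged LLT polynomials [1, Theorem 6.4.10]. Its main application is the positive expansion of the modified nonsymmetric Macdonald polynomials [1, Theorem 7.6.6]. These are Theorem 1 and Theorem 2(d),(e) below. The statements are due to [1]; the proofs are new.

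**Previous work.** The only proofs I know of the full statements are those in [1].

There, the tableau formula is reduced by induction to the symmetric case, which is imported from [2, Theorem 5.5.4]. The reduction also uses the orthogonality of nonsymmetric Hall–Littlewood polynomials [3] and the signed formula for symmetric LLT polynomials [5]. The application to Macdonald polynomials uses three further tools: an approximation theorem for nonsymmetric plethysm [1, §4.6], an involution on flagged tableaux [1, §6.7], and an injection bounding the number of inversions [1, §7.3].

The later papers [4, 7] build on these results. Aggarwal, Borodin and Wheeler [8] obtain a related integral formula for symmetric LLT polynomials from integrable vertex models. Cho and Oh [9] prove a parallel Macdonald formula using the Carlsson–Mellit algebra. Alexandersson [10] has given counterexamples to the atom positivity conjectured in [1]; these do not affect the theorems.

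**What is new.**

1. The tableau formula is proved directly from one local identity (Lemma 4). Flags, signs and ragged shapes are handled together. The three imported results are not used. The symmetric case and its signed version, including the symmetry of LLT polynomials, follow as special cases.
2. The positive Macdonald expansion becomes a computation on one basis element, with no limit.
3. The limit statements follow from a factorization (Lemma 5) and a locality property (Lemma 6). These replace the three further tools. The approximation theorem of [1, §4.6] is neither used nor reproved.

We take for granted the Hecke algebra relations and the fact that the nonsymmetric Hall–Littlewood polynomials form a basis. Both are needed to state the definition. For Theorem 2 we start, as [1] does, from the formula of [6].

**Sources of ideas.** The argument is a Hecke analogue of the Lindström–Gessel–Viennot method [11]. Path models for LLT polynomials appear in [8, 12, 13], and comparing inversions with triples goes back to [5]. Bufetov and Korotkikh [14] use a local relation together with Demazure–Lusztig operators, in a similar spirit, for stochastic vertex models. Lemma 5 adapts the cancellation in [5, Lemma 5.1], in a factored form like that of [15]. Raising flags by Demazure operators is from [16].

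## 2. Definitions and statements

Coefficients lie in $\mathbb Q(q,t)$. We use plethystic notation, with $\Omega=\sum_{n\ge0}h_n$. The symbol $\chi(\cdot)$ is $1$ or $0$ according to whether its argument is true or false.

### 2.1. Shapes and tableaux

The indexing data $(\nu,\sigma)$ of [1] are as follows. The *rows* $1,\dots,l$ are divided into intervals called *components*, with corresponding Young subgroup $W\subseteq S_l$. We are given $\gamma,\eta\in\mathbb Z^l$ with $\gamma_i\le\eta_i$, and $\sigma\in S_l$. Row $i$ has *flag number* $\varphi_i=l+1-\sigma^{-1}(i)$. We require that

- $\eta_{\sigma(1)}\le\dots\le\eta_{\sigma(l)}$, or equivalently, $\eta_i>\eta_j$ implies $\varphi_i<\varphi_j$;
- on each component, $\gamma$ strictly decreases and $\varphi$ increases (so $\eta$ weakly decreases).

Row $i$ has *boxes* $(i,c)$ for $\gamma_i\le c<\eta_i$, and a *flag box* $(i,\eta_i)$. The number $c$ is the *content*. Within a component, $(i+1,c-1)$ is drawn directly above $(i,c)$. The components are then the ragged-right skew diagrams of [1].

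A *signed alphabet* is a totally ordered set whose letters have signs $\epsilon_a=\pm1$. Write $a\preceq b$ if $a<b$, or if $a=b$ and $a$ is positive. Write $a\succ b$ otherwise. Both relations are transitive.

Given signed alphabets $A_1<\dots<A_l$, adjoin positive *flag letters* $b_i$ with
$$A_1<b_1<A_2<\dots<A_l<b_l .$$
Extend each filling $T$ of the boxes by letters of $\bigcup A_i$ by setting $T(i,\eta_i)=b_{\varphi_i}$. The filling is a *flagged tableau* if

- **(T1)** $T(i,c)\preceq T(i,c+1)$ for every box $(i,c)$;
- **(T2)** $T(i+1,c-1)\succ T(i,c)$ whenever $i,i+1$ lie in one component and $\gamma_i\le c\le\eta_{i+1}$.

(The definition in [1] also compares nonadjacent entries of a column. This adds nothing. Descending from a box, one meets only boxes until the column ends or a flag box is reached, and that flag letter exceeds everything in the lower rows of the component.)

A box $(i,c)$ *attacks* a box or flag box $(j,c')$ in another component if either $i<j$ and $c'=c$, or $i>j$ and $c'=c+1$. Let $\operatorname{inv}T$ count the attacking pairs with $T(i,c)\succ T(j,c')$.

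### 2.2. The algebraic definition

On Laurent polynomials in $z_1,\dots,z_l$ put
$$\tau_i=s_i+\frac{t-1}{1-z_{i+1}/z_i}\,(s_i-1).$$
This is $t\,\overline{T_i}$ in the notation of [1]. These operators satisfy the braid relations and $(\tau_i-1)(\tau_i+t)=0$, so $\tau_w$ is defined for $w\in S_l$. From the formula, $\tau_i$ commutes with multiplication by $s_i$-invariant functions, and
$$\tau_i1=1,\qquad \tau_i z_i^{-1}=t\,z_{i+1}^{-1}.\tag{1}$$

For $\lambda\in\mathbb Z^l$, let $v$ be the shortest permutation with $\lambda_{v(1)}\le\dots\le\lambda_{v(l)}$. Its length is $\operatorname{inv}\lambda=\#\{i<j:\lambda_i>\lambda_j\}$. The nonsymmetric Hall–Littlewood polynomials
$$F_\lambda=t^{-\operatorname{inv}\lambda}\,\tau_v\prod_p z_p^{\lambda_{v(p)}}$$
form a basis. They are written $F_\lambda(z;t^{-1})$ in [1]. Define a linear functional $L$ by $L(F_{w\gamma})=(-1)^{\ell(w)}$ for $w\in W$, and $L(F_\lambda)=0$ for $\lambda\notin W\gamma$.

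Let $\sum'$ denote a sum over pairs of rows $i<j$ in different components. Put
$$h(\nu)={\sum}'\,\#\{c:\gamma_i\le c<\eta_i,\ \gamma_j\le c\le\eta_j\},\qquad
e(\nu,\sigma)={\sum}'\,\chi(\eta_i=\eta_j,\ \varphi_i<\varphi_j).$$
The *flagged LLT polynomial* [1, Definition 6.3.1] is
$$\mathcal G_{\nu,\sigma}(X_1,\dots,X_l;t)=t^{h(\nu)+e(\nu,\sigma)-\ell(\sigma)}\,
L\Big(\tau_\sigma\prod_{p=1}^l z_p^{\eta_{\sigma(p)}}\,\Omega\big[(X_1+\dots+X_{l+1-p})/z_p\big]\Big).\tag{2}$$

Expanding each $\Omega$ shows that it is homogeneous of degree $|\eta|-|\gamma|$. It also shows that it is *flagged*, meaning that it is a linear combination of the products
$$\mathfrak h_{\mathbf a}=\prod_i h_{a_i}[X_1+\dots+X_i].$$

**Theorem 1.** *For all data $(\nu,\sigma)$ and all signed alphabets $A_1<\dots<A_l$, the substitution $X_i=\sum_{a\in A_i}\epsilon_ax_a$ gives*
$$\mathcal G_{\nu,\sigma}=\sum_{T\text{ flagged tableau}}t^{\operatorname{inv}T}\prod_{\text{boxes }u}\epsilon_{T(u)}x_{T(u)}.$$

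Surplus alphabets $A_{l+1},A_{l+2},\dots$ above $b_l$ may be allowed, since neither side involves them.

### 2.3. Nonsymmetric plethysm

For flagged $F$, write $F\langle Y_1,Y_2,\dots\rangle$ for its value when $X_1+\dots+X_i=Y_i$ for all $i$. Surplus arguments are ignored. Put
$$Z_i=x_1+\dots+x_i,\qquad \tilde Z_i=Z_i-tZ_{i-1},\qquad Z_0=\tilde Z_0=0,\qquad X=x_1+x_2+\cdots.$$

For $\mathbf a\in\mathbb N^N$, both $\prod_i h_{a_i}[Z_i]$ and $\prod_i h_{a_i}[\tilde Z_i]$ have leading term $x^{\mathbf a}$ in the lexicographic order with $x_N>\dots>x_1$. Each family is therefore a basis of $\mathbb Z[t][x_1,\dots,x_N]$. *Nonsymmetric plethysm* is the linear map
$$\Pi:\ \prod_i h_{a_i}[\tilde Z_i]\longmapsto\prod_i h_{a_i}[Z_i].$$
It is compatible with increasing $N$. Its stable version is defined, for a polynomial $f$ and a symmetric function $g$, by
$$\mathsf\Pi_r\big(f(x_1,\dots,x_r)\,g[X]\big)=(\Pi f)\,g[X/(1-t)].$$

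### 2.4. Macdonald polynomials

For $\mu\in\mathbb N^m$, let $D$ consist of cells $u_{ij}$ with $1\le i\le m$ and $1\le j\le\mu_i$. Adjoin *basement* cells $u_{i0}$. Order all cells by decreasing $j$, and then by decreasing $i$.

For $u=u_{ij}\in D$ put $u^+=u_{i,j-1}$. The cell $u$ *attacks* the cells strictly between $u$ and $u^+$. Its *leg* and *weight* are
$$\operatorname{leg}u=\#\{i'<i: j\le\mu_{i'}\le\mu_i\}+\#\{i'>i: j\le\mu_{i'}+1\le\mu_i\},$$
$$\omega_u=q^{\mu_i-j+1}\,t^{\operatorname{leg}u}.\tag{3}$$

Fix distinct positive integers $\beta_1,\dots,\beta_m$. Extend each filling $U:D\to\{1,\dots,N\}$ by $U(u_{i0})=\beta_i$. Call $U$ *non-attacking* if $U(u)\neq U(v)$ whenever $u$ attacks $v$. Let $\operatorname{inv}U$ count the attacking pairs $(u,v)$ with $U(u)>U(v)$. For arbitrary weights $\omega=(\omega_u)$ define
$$\mathcal C_\mu(N,\beta,\omega)=\sum_{U\text{ non-attacking}}t^{-\operatorname{inv}U}\prod_{u\in D}\kappa_u\,x_{U(u)},
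\qquad
\kappa_u=\begin{cases}(1-t)\,\omega_u&U(u)>U(u^+),\\ 1-t\,\omega_u&U(u)=U(u^+),\\ 1-t&U(u)<U(u^+).\end{cases}$$

Put $\mathsf n(\mu)=\sum_{i<j}\min(\mu_i,\mu_j)$. The Haglund–Haiman–Loehr formula [6, Corollary 3.5.2], in the conventions of [1, §7.1], gives the integral form nonsymmetric Macdonald polynomial as
$$\mathcal E_\mu(x_1,\dots,x_m;q,t)=t^{\mathsf n(\mu)}\,\mathcal C_\mu\big(m,(1,\dots,m),\omega\big),\tag{4}$$
with the weights (3).

Each subset $\Delta\subseteq D$ determines a tuple of $m$ ribbons. Component $m+1-i$ consists of the cells $u_{ij}$, with $u_{ij}$ of content $-j$. Place $u$ directly above $u^+$ if $u\in\Delta$, and directly left of $u^+$ otherwise. The cell $u_{i0}$ is the flag box of the bottom row, which may be empty, and it gets flag number $i$. The other rows get the flag numbers greater than $m$, in any order of weakly decreasing $\eta$.

Let $G_\Delta$ be the flagged LLT polynomial of these data, with $t$ replaced by $t^{-1}$. Write $\omega^\Delta=\prod_{u\in\Delta}\omega_u$. With the weights (3), set
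$$\Gamma_\mu=t^{\mathsf n(\mu)}\sum_{\Delta\subseteq D}\omega^\Delta G_\Delta .$$
Let $\Gamma'_\mu$ be the same sum restricted to those $\Delta$ that contain no cell $u_{i1}$. These are the terms in which all ribbons are ordinary skew shapes.

For $\alpha\in\mathbb N^r$ and a partition $\lambda$, the stable and modified Macdonald polynomials of [1] are
$$J_{\alpha|\lambda}=\Gamma'_{(\alpha;\lambda)}\langle\tilde Z_1,\dots,\tilde Z_r,(1-t)X,(1-t)X,\dots\rangle,
\qquad \mathsf H_{\alpha|\lambda}=\mathsf\Pi_rJ_{\alpha|\lambda}.$$
Finally, put $\mathcal E^{(n)}=\mathcal E_{(\alpha;0^n;\lambda)}(x_1,\dots,x_{r+n},0,\dots,0;q,t)$.

**Theorem 2.**

**(a)** *For $0\le n_1<\dots<n_l$ and $G=\mathcal G_{\nu,\sigma}(X_1,\dots,X_l;t^{-1})$,*
$$\Pi\,G\langle\tilde Z_{n_1},\dots,\tilde Z_{n_l}\rangle=G\langle Z_{n_1},\dots,Z_{n_l}\rangle.$$

**(b)** $\mathcal E_\mu=\Gamma_\mu\langle\tilde Z_1,\dots,\tilde Z_m,(1-t)Z_m,(1-t)Z_m,\dots\rangle$.

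**(c)** *There is a constant $C$, independent of $n$, such that*
$$\mathcal E^{(n)}\equiv J_{\alpha|\lambda}(x_1,\dots,x_{r+n},0,0,\dots)\pmod{t^{\,n-C}}.$$

**(d)** $\mathsf H_{\alpha|\lambda}=\Gamma'_{(\alpha;\lambda)}\langle Z_1,\dots,Z_r,X,X,\dots\rangle$. *This is a positive sum of unsigned flagged LLT polynomials, so it is monomial positive.*

**(e)** $\Pi\,\mathcal E^{(n)}\to\mathsf H_{\alpha|\lambda}$ *as $n\to\infty$, coefficientwise in $t,x_1,x_2,\dots$.*

Parts (a) and (b) are Proposition 6.7.3 and Theorem 7.2.1 of [1]. Part (c) is the right-stable case of its Proposition 7.4.2. Parts (d) and (e) are its Theorem 7.6.6.

## 3. Proof of Theorem 1

Each monomial involves finitely many letters, so we may assume the alphabets are finite. Number all letters, including the flag letters, as $1,2,\dots$ in increasing order. Set $x_b=0$ for each flag letter $b$. Adjoin a smallest positive letter $0$, and put $T(i,\gamma_i-1)=0$ for every filling $T$.

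### 3.1. States

A *vertex* is a pair $Q=(c,a)$, consisting of a *column* $c\in\mathbb Z$ and a letter $a\ge0$, its *height*. Attach to it the following power series in the $x$ variables:
$$f_Q(z)=z^c\prod_{1\le b\le a}(1-x_b/z)^{-\epsilon_b}.$$
From a vertex of height $a\ge1$ there are a *down step* and a *left step*, leading respectively to
$$Q^{\downarrow}=(c,a-1),\qquad
Q^{\leftarrow}=\begin{cases}(c-1,a)&a\text{ positive},\\(c-1,a-1)&a\text{ negative}.\end{cases}$$

Partially order the vertices by $(c,a)\le(c',a')$ if $c\le c'$ and $a\ge a'$. A *state* is a tuple $P=(P_1,\dots,P_l)$ of pairwise comparable vertices, with repetitions allowed. Think of $P_i$ as the position of particle $i$.

A permutation $v$ *sorts* $P$ if $P_{v(1)}\le\dots\le P_{v(l)}$. For such a $v$ define
$$K(P)=\tau_v\prod_{p=1}^l f_{P_{v(p)}}(z_p).$$
This does not depend on $v$. Indeed, the sorting permutations are $v_0w$, where $v_0$ is the shortest one and $w$ runs over a Young subgroup fixing the product. We have $\tau_{v_0w}=\tau_{v_0}\tau_w$, and $\tau_w$ also fixes the product.

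The *initial state* $P^0_i=(\eta_i,b_{\varphi_i})$ is sorted by $\sigma$. Hence (2) says
$$\mathcal G_{\nu,\sigma}=t^{h(\nu)+e(\nu,\sigma)-\ell(\sigma)}\,L\,K(P^0).\tag{5}$$
For a *terminal state*, one of the form $P_i=(\lambda_i,0)$, we have
$$K(P)=t^{\operatorname{inv}\lambda}F_\lambda.\tag{6}$$

**Lemma 3 (collisions).** *If $i,i+1$ lie in one component and $P_i=P_{i+1}$, then $L\,K(P)=0$.*

*Proof.* Consider first any state with $P_i\le P_{i+1}$. Choose a sorting permutation $v$ with $v^{-1}(i)<v^{-1}(i+1)$. Then $s_iv$ is longer than $v$ and sorts $s_iP$, so
$$\tau_iK(P)=K(s_iP).\tag{7}$$

We claim that $L\circ(\tau_i+t)=0$, and check this on each $F_\lambda$ using (6) and (7).

- If $\lambda_i<\lambda_{i+1}$, then $(\tau_i+t)F_\lambda=t(F_{s_i\lambda}+F_\lambda)$, which $L$ kills.
- If $\lambda_i=\lambda_{i+1}$, then $(\tau_i+t)F_\lambda=(1+t)F_\lambda$, and $\lambda\notin W\gamma$.
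- If $\lambda_i>\lambda_{i+1}$, then $F_\lambda=t^{-1}\tau_iF_{s_i\lambda}$. The relation $(\tau_i+t)\tau_i=\tau_i+t$ reduces this to the first case.

When $P_i=P_{i+1}$, equation (7) gives $(\tau_i+t)K(P)=(1+t)K(P)$. Now apply $L$. ∎

### 3.2. The local move

**Lemma 4.** *Let $P$ be a nonterminal state. Let $Q=(c,a)$ be the rightmost of its highest vertices, and let $I=\{i:P_i=Q\}$. For $S\subseteq I$, form $P^S$ by moving the particles of $S$ to $Q^\leftarrow$ and those of $I\setminus S$ to $Q^\downarrow$.*

*Then $P^S$ is a state, and $P_i<P_j$ implies $P_i^S\le P_j^S$. Moreover,*
$$K(P)=\sum_{S\subseteq I}(\epsilon_ax_a)^{|S|}\,t^{-g(S)}K(P^S).$$
*Here $g(S)$ counts the pairs $i<j$ in $I$ such that $j\in S$ and, if $a$ is negative, $i\notin S$.*

*Proof.* By the choice of $Q$, an occupied vertex less than $Q$ has height $a$, so it is $\le Q^\leftarrow$. An occupied vertex greater than $Q$ has height less than $a$, so it is $\ge Q^\downarrow$. Since $Q^\leftarrow<Q^\downarrow$, the first two assertions follow.

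Let $v$ be the shortest permutation sorting $P$. It maps some interval $p+1,\dots,p+k$ increasingly onto $I$. Identify both this interval and $I$ with $\{1,\dots,k\}$, and let $S_k$ and its operators $\tau_w$ act on this interval. Put $y_j=1/z_{p+j}$ and $x=x_a$.

Let $w_S\in S_k$ list the elements of $S$ in increasing order, followed by the other elements in increasing order. Then $vw_S$ sorts $P^S$, and $\tau_{vw_S}=\tau_v\tau_{w_S}$. With $y=1/z$, we have
$$\begin{aligned}
&f_Q=(1-xy)f_{Q^\downarrow},&&f_{Q^\leftarrow}=y f_{Q^\downarrow}&&\text{if $a$ is negative},\\
&f_{Q^\downarrow}=(1-xy)f_Q,&&f_{Q^\leftarrow}=y f_Q&&\text{if $a$ is positive}.
\end{aligned}$$
Factors symmetric in $y_1,\dots,y_k$ commute with $\tau_{w_S}$. So it suffices to prove, in the two cases respectively,
$$\prod_{j=1}^k(1-xy_j)=\sum_S(-x)^{|S|}\,t^{-\ell(w_S)}\,\tau_{w_S}\big(y_1\cdots y_{|S|}\big),\tag{8}$$
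$$1=\sum_S x^{|S|}\,t^{-\sum_{j\in S}(j-1)}\,\tau_{w_S}\Big(y_1\cdots y_{|S|}\prod_{j>|S|}(1-xy_j)\Big).\tag{9}$$

For (8), use (1) to move the indices $|S|,\dots,1$ to the right, one place at a time. This gives $\tau_{w_S}(y_1\cdots y_{|S|})=t^{\ell(w_S)}\prod_{j\in S}y_j$, and (8) follows.

We prove (9) by induction on $k$, the case $k=0$ being trivial. The terms with $k\notin S$ sum to $1-xy_k$ by induction.

Now let $S=S'\cup\{k\}$ with $k\notin S'$, and let $w'$ be $w_{S'}$ shifted to act on $2,\dots,k$. The product $s_{k-1}\cdots s_1w'$ is length-additive and maps $\{1,\dots,|S|\}$ onto $S$. It may replace $w_S$ in (9), because the argument of $\tau_{w_S}$ is invariant under $S_{|S|}\times S_{k-|S|}$. By induction in the variables $y_2,\dots,y_k$, these terms sum to
$$x\,t^{1-k}\,\tau_{k-1}\cdots\tau_1\,y_1=xy_k .$$
The total is $1$. ∎

### 3.3. Sweeping the lattice

Apply Lemma 4 to $P^0$, then to each resulting state, and so on. Since $LK(P^0)$ is homogeneous of degree $|\eta|-|\gamma|$ in the $x$ variables, we may work modulo higher degrees. The process is then finite.

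Each branch traces $l$ paths, from the vertices $P_i^0$ to height $0$. Vertices are processed from top to bottom, and from right to left at each height. So when a vertex is processed, it holds every particle that ever visits it.

Discard a state as soon as $P_i=P_{i+1}$ for some $i,i+1$ in one component. By Lemma 3, this does not change the value of $L$. For such $i$ we start with $P^0_{i+1}<P^0_i$, and a move never reverses a strict inequality. A surviving terminal state therefore has $\lambda$ strictly decreasing on each component. By (6), its value under $LK$ is $t^{\operatorname{inv}\gamma}$ if $\lambda=\gamma$, and $0$ otherwise. Thus
$$L\,K(P^0)=t^{\operatorname{inv}\gamma}\sum t^{-g}\prod_{\text{left steps}}\epsilon_ax_a .\tag{10}$$

The sum is over families of paths from $(\eta_i,b_{\varphi_i})$ to $(\gamma_i,0)$ in which consecutive paths of a component are vertex-disjoint. In the product, $a$ is the starting height of the step. The exponent $g$ is the sum of the numbers $g(S)$ over all vertices. Left steps starting at a flag letter have weight zero, and we omit them.

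### 3.4. Paths are tableaux

Put $T(i,c)=a$ when path $i$ takes a left step from $(c+1,a)$. This identifies the possible paths for particle $i$ with the fillings of row $i$ satisfying (T1). For $\gamma_i\le c\le\eta_i$,
$$\text{path $i$ contains }(c,a)\iff T(i,c-1)\le a\preceq T(i,c).\tag{11}$$

Let $i,i+1$ lie in one component. The columns visited by both paths are those with $\gamma_i\le c\le\eta_{i+1}$. By (11), condition (T2) says that path $i+1$ lies strictly above path $i$ in each of them. So (T2) implies that the paths are disjoint.

Conversely, suppose they are disjoint. In each common column, one path lies wholly above the other. In column $\gamma_i$, path $i$ reaches height $0$, so it is the lower one. If it is the lower one in a column $c<\eta_{i+1}$, then
$$T(i,c)\le T(i+1,c-1)\le T(i+1,c).$$
The outer terms are the lowest heights of the two paths in column $c+1$, so path $i$ is lower there too. Hence (T2) holds.

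The sum in (10) is therefore over flagged tableaux.

### 3.5. The power of $t$

In a surviving branch, particles of one component never meet. So by (11), $g$ counts the triples $(i,j,c)$, with $i<j$ in different components, such that
$$\gamma_j\le c<\eta_j,\qquad\gamma_i-1\le c<\eta_i,\tag{12}$$
and
$$T(i,c)\preceq T(j,c)\preceq T(i,c+1).\tag{13}$$
Indeed, these conditions say that path $j$ steps left from a vertex $(c+1,a)$ of path $i$ and that, if $a$ is negative, path $i$ does not.

A triple satisfying (12) but not (13) satisfies exactly one of
$$T(i,c)\succ T(j,c),\qquad T(j,c)\succ T(i,c+1).$$
It thus gives one attacking inversion. (The first alternative cannot occur for $c=\gamma_i-1$.)

Every attacking inversion arises exactly once in this way. The only attacking pairs not covered are $((i,\eta_j),(j,\eta_j))$ with $i<j$ and $\eta_j<\eta_i$. These are not inversions, since $\varphi_i<\varphi_j$. Therefore
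$$\operatorname{inv}T=h'-g,$$
where $h'$ is the number of triples satisfying (12). By (5) and (10), it remains to check that
$$h'-h(\nu)=\operatorname{inv}\gamma-\big(\ell(\sigma)-e(\nu,\sigma)\big).\tag{14}$$

Note that $\ell(\sigma)=\#\{i<j:\varphi_i<\varphi_j\}$. A pair $i<j$ in one component contributes $0$ to the left side of (14), and $1-1$ to the right side. A pair in different components contributes
$$\chi(\gamma_j<\gamma_i\le\eta_j)-\chi(\gamma_i\le\eta_j<\eta_i)
\quad\text{and}\quad
\chi(\gamma_j<\gamma_i)-\chi(\eta_j<\eta_i),$$
respectively. If $\gamma_i\le\eta_j$, these are the same. If $\gamma_i>\eta_j$, they are $0-0$ and $1-1$. This proves (14), and with it Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. Parts (a) and (d)

Both identities hold for every flagged function, as we check on $\mathfrak h_{\mathbf a}$. For (a), this is the definition of $\Pi$. For (d), the definition of $\mathsf\Pi_r$ gives
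$$\mathsf\Pi_r\Big(\prod_{i\le r}h_{a_i}[\tilde Z_i]\prod_{i>r}h_{a_i}[(1-t)X]\Big)=\prod_{i\le r}h_{a_i}[Z_i]\prod_{i>r}h_{a_i}[X].$$
Monomial positivity then follows from Theorem 1. ∎

### 4.2. Parts (b) and (c)

**Lemma 5.** *Let $\mu\in\mathbb N^m$, $0\le r\le m$ and $N\ge r$. Put $\beta=(1,\dots,r,N+1,\dots,N+m-r)$. For arbitrary weights $\omega_u$,*
$$\sum_{\Delta\subseteq D}\omega^\Delta\,G_\Delta\langle\tilde Z_1,\dots,\tilde Z_r,(1-t)Z_N,(1-t)Z_N,\dots\rangle=\mathcal C_\mu(N,\beta,\omega).$$

*Proof.* Apply Theorem 1 to the alphabet $1<\bar1<\dots<N<\bar N$, with barred letters negative and $x_{\bar a}=tx_a$. For $i\le r$, put $b_i$ between $i$ and $\bar i$. Put the remaining flag letters above all these letters. This gives the specialization on the left side.

For any letter $a$ of this alphabet and $i\le m$, we have $a\succ b_i$ if and only if $a\succ\beta_i$. So we may put the positive letter $\beta_i$ in $u_{i0}$. The other flag boxes exceed all entries and have no box directly above them. They create no conditions and no inversions.

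Thus every signed filling $T$ of $D$ is a flagged tableau for exactly one $\Delta$, namely $\{u:T(u)\succ T(u^+)\}$. The attack relations of §2.1 and §2.4 agree on the cells $u_{ij}$.

Fix the filling $U$ obtained by erasing the bars of $T$, and sum over all choices of bars. We have $T(u)\succ T(v)$ exactly when $U(u)>U(v)$, or when $U(u)=U(v)$ and $T(u)$ is barred. This does not depend on the bar at $v$, so the sum factors over the cells. Let $k(u)$ be the number of cells $v$ attacked by $u$ with $U(v)=U(u)$. The sum is
$$t^{-\operatorname{inv}U}\prod_{u\in D}x_{U(u)}\;\omega_u^{\chi(U(u)>U(u^+))}\Big(1-t^{1-k(u)}\,\omega_u^{\chi(U(u)=U(u^+))}\Big).$$
If $U$ is non-attacking, this is its term in $\mathcal C_\mu$.

Otherwise, let $u$ be the last cell with $k(u)>0$, and let $v$ be the next cell with the same value. Suppose a cell $v'$ with $v<v'\le u^+$ also had this value. Then $v\in D$, because the basement cells come last and have distinct values. Since $u^+<v^+$, the cell $v$ would attack $v'$, contradicting the choice of $u$.

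Hence $k(u)=1$ and $U(u)\ne U(u^+)$. The factor at $u$ is therefore zero. ∎

Taking $r=N=m$ and using (4) proves (b).

For (c), put $\mu=(\alpha;\lambda)$ and $N=r+n$. Let $\omega'$ be the weights (3), with every $\omega_{u_{i1}}$ replaced by $0$. By Lemma 5,
$$J_{\alpha|\lambda}(x_1,\dots,x_N,0,\dots)=t^{\mathsf n(\mu)}\,\mathcal C_\mu(N,\beta,\omega').\tag{15}$$

Compare this with formula (4) for $\mathcal E^{(n)}$. The diagram of $(\alpha;0^n;\lambda)$ is that of $\mu$ with $n$ extra basement cells, holding $r+1,\dots,N$. These are attacked only by the cells $u_{i1}$ with $i\le r$.

In both sums, every nonzero term has $U(u_{i1})\le i$ for $i\le r$. In (15) this is because $\omega'_{u_{i1}}=0$. In (4) it is because $u_{i1}$ attacks every basement cell with value greater than $i$. Given this bound, the extra cells create no conditions and no inversions. So the two sums run over the same fillings, with the same $\operatorname{inv}U$.

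Inserting the zeros leaves $\mathsf n(\mu)$ unchanged. It changes only the legs of the cells $u_{i1}$ with $i\le r$, raising each by $n$. For $i>r$ we have $U(u_{i1})<\beta_i$, so $\kappa_{u_{i1}}=1-t$ in both sums.

The only difference is therefore that some factors $1$ in (15) are replaced by factors $1-t^{n+1}\omega_u$. Since $\operatorname{inv}U$ is at most the number of attacking pairs for $\mu$, which does not depend on $n$, part (c) follows. ∎

### 4.3. Part (e)

Fix a degree $d$. Let $V$ be the set of homogeneous polynomials of degree $d$ in $x_1,\dots,x_N$ whose coefficients have no pole at $t=0$. Let $V_p\subseteq V$ consist of those that vanish when $x_{p+1}=\dots=x_N=0$. Thus $V_0\supseteq V_1\supseteq\cdots$. Both $\Pi$ and $\Pi^{-1}$ preserve $V$.

**Lemma 6 (locality).** *If $p,k\ge0$ and $p+kd\le N$, then $\Pi V_{p+kd}\subseteq V_p+t^kV$.*

*Proof.* We first show that $\Pi^{-1}V_M\subseteq V_p$ whenever $M=p+d\le N$. Let $f=\sum_{\mathbf a}c_{\mathbf a}\prod_ih_{a_i}[Z_i]$ lie in $V_M$. This means that
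$$\sum_{\mathbf a}c_{\mathbf a}\prod_i h_{a_i}[Z_{\min(i,M)}]=0 .$$

The Demazure operator $\pi_i=(x_i-x_{i+1})^{-1}(x_i-x_{i+1}s_i)$ commutes with multiplication by $s_i$-invariants. It sends $(1-yx_i)^{-1}$ to $(1-yx_i)^{-1}(1-yx_{i+1})^{-1}$, and hence sends $h_a[Z_i]$ to $h_a[Z_{i+1}]$.

Apply $\pi_{M-1}\cdots\pi_i$ to the last equation, for $i=M-1,\dots,p+1$ in turn. Each application changes only the $i$th factor, to $h_{a_i}[Z_M]$. We obtain
$$\sum_{\mathbf a'\in\mathbb N^p}g_{\mathbf a'}[Z_M]\prod_{i\le p}h_{a'_i}[Z_i]=0,
\qquad\text{where}\quad g_{\mathbf a'}=\sum_{\mathbf a''}c_{(\mathbf a';\mathbf a'')}\prod_jh_{a''_j}.$$

Each symmetric function $g_{\mathbf a'}$ has degree at most $d$, so it is a polynomial in the first $d$ power sums. These power sums of $Z_M$ are algebraically independent over $\mathbb Q(q,t)[x_1,\dots,x_p]$, because $Z_M$ contains $d$ further variables. The products $\prod_{i\le p}h_{a'_i}[Z_i]$ are linearly independent. Hence every $g_{\mathbf a'}$ is zero, and
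$$(\Pi^{-1}f)\big|_{x_{p+1}=\dots=x_N=0}=\sum_{\mathbf a'}g_{\mathbf a'}[(1-t)Z_p]\prod_{i\le p}h_{a'_i}[\tilde Z_i]=0,$$
as claimed.

Now put $B=1-\Pi^{-1}$. We have just shown that $BV_{j+d}\subseteq V_j$ whenever $j+d\le N$. Also $BV\subseteq tV$, since $\Pi$ is the identity at $t=0$. The lemma follows from
$$\Pi=1+B+\dots+B^{k-1}+\Pi B^k.\qquad∎$$

To prove (e), write $\Gamma'=\Gamma'_{(\alpha;\lambda)}$, $d=|\alpha|+|\lambda|$ and $N=r+n$. Choose $s\ge0$ such that $\Gamma'$ involves only $X_1,\dots,X_{r+s}$. For $n\ge s$ put
$$f_n=\Gamma'\langle\tilde Z_1,\dots,\tilde Z_r,\tilde Z_{N-s+1},\dots,\tilde Z_N\rangle .$$
By (a),
$$\Pi f_n=\Gamma'\langle Z_1,\dots,Z_r,Z_{N-s+1},\dots,Z_N\rangle .$$

When all variables after $x_{N-s}$ are set to zero, $f_n$ agrees with $J_{\alpha|\lambda}$ by definition, and $\Pi f_n$ agrees with $\mathsf H_{\alpha|\lambda}$ by (d). By (c), for a sufficiently large $C$ independent of $n$,
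$$t^C(\mathcal E^{(n)}-f_n)\in V_{N-s}+t^nV .$$

Fix $p$ and $k$. Once $n\ge k$ and $N-s\ge p+kd$, Lemma 6 gives
$$t^C(\Pi\mathcal E^{(n)}-\Pi f_n)\in V_p+t^kV.$$
So each monomial in $x_1,\dots,x_p$ has the same coefficient in $\Pi\mathcal E^{(n)}$ and in $\mathsf H_{\alpha|\lambda}$, modulo $t^{k-C}$. Since $p$ and $k$ are arbitrary, this proves (e). ∎
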